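\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\RG}{R_{\rm GOE}}

\begin{document}

\title{Level correlations of two weakly coupled\\ Gaussian orthogonal ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Gaussian orthogonal ensembles coupled by a Gaussian block are the standard model for a weakly broken symmetry, such as isospin, in a time-reversal invariant chaotic system. The unitary analogue was solved in 1990, while the orthogonal model has been treated by perturbation theory and simulations. We prove that its two-level correlation function at the band centre converges, and we compute the limit for every coupling strength and every ratio of the two level densities. The result is a triple integral over an averaged ratio of characteristic polynomials with four square roots in the denominator. We evaluate this average as a single integral of Legendre functions. The derivation combines an expansion in zonal polynomials with a symmetry between the energy and the coupling. It also yields the exact slope of the level repulsion and the leading correction at strong coupling.
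\end{abstract}

\section{Introduction}\label{sec1}

The spectrum of a chaotic system with a conserved two-valued quantum number consists of two independent sequences. Under time-reversal invariance each of them follows the Gaussian orthogonal ensemble (GOE). A perturbation whose matrix elements are as small as the level spacing already correlates the two sequences. The block matrix model of this transition goes back to Rosenzweig and Porter \cite{RP} and Dyson \cite{Dyson}. Guhr and Weidenm\"uller \cite{GW} applied it to isospin breaking in $^{26}$Al \cite{Mitchell}. Symmetry breaking of this kind was later measured in quartz blocks \cite{Ellegaard} and in coupled microwave billiards \cite{Alt}.

These experiments belong to the orthogonal class, but the exact results belong to the unitary one. The two-level correlation function of two coupled unitary ensembles was found in Refs.~\cite{GW,Pandey,Guhr}. Those solutions rely on integrals of Harish-Chandra--Itzykson--Zuber type, which have no equally simple orthogonal counterpart. For two coupled GOEs one has perturbative formulas \cite{FKPT,Leitner,CHPS} and simulations, and the review \cite{WM} records the lack of an analytical solution. The closest exact result is due to Guhr and Kohler \cite{GK}. They represent the two-point function of any transition to the GOE as an integral of a supermatrix Bessel function against the generating function of the initial ensemble. To our knowledge this representation has not been evaluated for two blocks.

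In this article we solve the orthogonal model at the level of the two-point function. We regard each level of the second block as a channel attached to the first block. The average over the first block then gives the threefold integral known from chaotic scattering \cite{Efetov,VWZ,LSSS}, with one factor for each channel. We prove the version we need with zonal polynomials, in the spirit of Refs.~\cite{Ha,LPS}. The average over the second block turns the product of the channel factors into a ratio of characteristic polynomials. Comparing the two possible orders of averaging reveals a symmetry which moves the coupling constant into a single exponential.

The ratio in question has two determinants in the numerator and four square roots of determinants in the denominator. Averages with integer powers have Pfaffian formulas \cite{BS}. Half-integer powers were studied by Fyodorov and Nock \cite{FN}, who evaluated one limiting case of our ratio. They listed another case, which arises for the local density of states \cite{TP}, as an outstanding problem. Our formula covers that case at the band centre.

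The article is organized as follows. In Sec.~\ref{sec2} we define the model and reduce the problem to the variance of the resolvent. In Sec.~\ref{sec3} we compute the average over one block and state the formula for the ratio. In Sec.~\ref{sec4} we combine them. The main result is Eq.~\eqref{main}, and it can be read with the definitions \eqref{mu} and \eqref{Z}--\eqref{b} alone. We conclude in Sec.~\ref{sec5}. The longer calculations and estimates are in the appendices.

\section{The model and its two-level correlation function}\label{sec2}

Fix $\lambda>0$ and $\rho_1,\rho_2>0$ with $\rho_1+\rho_2=1$. We consider the real symmetric matrix
\begin{equation}\label{H}
 H=\begin{pmatrix}A&W\\ W^T&B\end{pmatrix}
\end{equation}
with blocks $A$ and $B$ of sizes $n_1$ and $n_2$. Up to symmetry its entries are independent centred Gaussians with
\begin{equation}
 \av{A_{ij}^2}=\frac{(1+\delta_{ij})n_1}{(\pi\rho_1)^2},\qquad
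 \av{B_{ij}^2}=\frac{(1+\delta_{ij})n_2}{(\pi\rho_2)^2},\qquad
 \av{W_{ij}^2}=\lambda^2 .
\end{equation}
Thus the blocks have the level densities $\rho_1$ and $\rho_2$ at the origin, and $\lambda$ is the coupling in units of the mean spacing of the combined spectrum. By $n\to\infty$ we mean that $n_1,n_2\to\infty$ with $n_1/n_2$ bounded away from zero and infinity.

Let $e_i$ be the eigenvalues of $H$. We will show that there is a function $R$ such that
\begin{equation}\label{Rdef}
 \lim_{n\to\infty}\Big\langle\sum_{i\ne j}\phi(e_i,e_j)\Big\rangle=\int_{\mathbb R^2}dx\,dx'\,\phi(x,x')R(x-x')
\end{equation}
for every continuous $\phi$ with compact support, and we will compute it.

\subsection{Reduction to the resolvent}\label{sec2.1}

Let $g(z)=\tr(H-z)^{-1}$ with $z=x+i\eta$ and $\eta>0$. Throughout, spectral parameters vary in a compact subset of the upper half plane, and constants may depend on this subset but not on the matrix sizes. Suppose that $\av{|g|^2}$ is bounded and that
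\begin{equation}\label{crit}
 \av{g(z)}\to i\pi,\qquad \av{g(z)g(z')}\to-\pi^2,\qquad \Var g(z)\to\frac{\pi^2}{4}v''(\pi\eta).
\end{equation}
Here $\Var g=\av{|g-\av g|^2}$, the function $v(\omega)$ is holomorphic for $\RE\omega>0$, and the last limit need only hold in the sense of distributions.

The covariance of $g(z)$ and $\overline{g(z')}$ is holomorphic in $z$ and $\bar z'$, so it is determined by its values at $z'=z$. By Montel's theorem it converges to $\pi^2v''(\pi(z-\bar z')/2i)/4$. This gives the limit of $\av{\IM g(z)\IM g(z')}$, and therefore
\begin{equation}\label{smooth}
 \lim_{n\to\infty}\Big\langle\sum_{i,j}\phi(e_i,e_j)\Big\rangle
 =\lim_{\eta\downarrow0}\int dx\,dx'\,\phi(x,x')\Big[1+\frac18\RE v''\Big(\pi\eta-\frac{i\pi}{2}(x-x')\Big)\Big].
\end{equation}
Indeed, smoothing $\phi$ with Poisson kernels of width $\eta$ changes it by at most $o(1)(1+x^2)^{-1}(1+x'^2)^{-1}$, while $\sum_i(1+e_i^2)^{-1}=\IM g(i)$ is bounded in mean square. In the same way the first limit in Eq.~\eqref{crit} shows that the terms $i=j$ contribute $\int dx\,\phi(x,x)$.

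\subsection{Known facts about a single block}\label{sec2.2}

We use two orthogonally invariant ensembles of size $N$ with level density $\rho$ at the origin. One is the GOE with variances $(1+\delta_{ij})N/(\pi\rho)^2$. The other is the Lorentzian ensemble \cite{Brouwer},
\begin{equation}\label{L}
 L=i\Gamma(1+U)(1-U)^{-1},\qquad \Gamma=\frac{N}{\pi\rho},
\end{equation}
where $U$ is drawn from the circular orthogonal ensemble.

In both cases the eigenvalues converge in distribution to the Sine$_1$ process of density $\rho$, and their number in a bounded interval has bounded moments \cite{Mehta,Forrester}. This process is stationary and has bounded correlation functions. At unit density its two-level function is
\begin{equation}\label{RGOE}
 \RG(r)=1-s(r)^2-s'(r)\int_r^\infty dr'\,s(r')=\frac{\pi^2}{6}r+O(r^2)
\end{equation}
for $r>0$, with $s(r)=\sin(\pi r)/(\pi r)$.

Najnudel and Vir\'ag \cite{NV} proved the following bound for the Gaussian and the circular ensemble, uniformly in $N$. The numbers of eigenvalues in $[0,x]$ and in $[-x,0]$ deviate by $O(\sqrt{\log(2+x)})$ in root mean square from the integral of the semicircle or the Lorentzian density, respectively. These densities are even and at most $\rho$. Summation by parts over the eigenvalues $E_j$ then shows that
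\begin{equation}\label{tail}
 \sigma_\Lambda=\Big|\sum_{|E_j|>\Lambda}\frac1{E_j}\Big|+\sum_{|E_j|>\Lambda}\frac1{E_j^2}
 \quad\text{satisfies}\quad
 \lim_{\Lambda\to\infty}\sup_N\av{\sigma_\Lambda^2}=0 .
\end{equation}
In particular the trace of the resolvent converges, together with its first two moments, to the principal value sum over the Sine$_1$ process.

\section{The two averages}\label{sec3}

Our formulas involve the measure
\begin{equation}\label{mu}
 d\mu=\frac{t_0(1-t_0)(t_1-t_2)\,dt_0\,dt_1\,dt_2}{\sqrt{t_1t_2(1+t_1)(1+t_2)}\,(t_0+t_1)^2(t_0+t_2)^2},
 \qquad \tau=t_0+\frac{t_1+t_2}{2},
\end{equation}
on $0<t_0<1$, $0<t_2<t_1$, and the channel factor
\begin{equation}\label{F}
 F(T)=\frac{1-t_0T}{\sqrt{(1+t_1T)(1+t_2T)}},\qquad 0\le T\le1 .
\end{equation}
Both are those of Ref.~\cite{VWZ}. The density of $\mu$ is at most
\begin{equation}\label{major}
 \frac{1}{\sqrt{t_1t_2}\,(t_0+t_1)(t_0+t_2)} .
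\end{equation}
This function is homogeneous of degree $-3$ and integrable over the simplex $\tau=1$. Hence functions of $\tau$ which are integrable against $d\tau/\tau$ are integrable against $d\mu$. We also note that
\begin{equation}\label{Fbound}
 0\le\prod_jF(T_j)\le1,\qquad 1-\prod_jF(T_j)\le\tau\sum_jT_j .
\end{equation}

In subsections~\ref{sec3.1}--\ref{sec3.3} we average over one block at fixed levels of the other. Subsection~\ref{sec3.4} supplies the average over those levels.

\subsection{A GOE with finitely many levels attached}\label{sec3.1}

Let $A$ be a GOE matrix of size $N$ and density $\rho$, and replace $B$ in Eq.~\eqref{H} by a fixed matrix $E=\diag(E_1,\dots,E_M)$. The trace of the resolvent is then
\begin{equation}\label{gM}
 g_M(z)=\tr(A-z)^{-1}+\tr\big[(E-z-K)^{-1}(1+K')\big],\qquad K(z)=W^T(A-z)^{-1}W .
\end{equation}
Adding a row and a column changes the trace of a resolvent by at most $1/\eta$, so the second term is bounded by $M/\eta$.

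In the eigenbasis of $A$ we have $K=\sum_kW_kW_k^T/(\alpha_k-z)$. The Gaussian vectors $W_k\in\mathbb R^M$ are independent of each other and of the eigenvalues $\alpha_k$. Given the eigenvalues, the terms with $|\alpha_k|>\Lambda$ in $K$ and $K'$ have mean square $O(\sigma_\Lambda+\sigma_\Lambda^2)$. By Eq.~\eqref{tail}, $g_M$ therefore converges in distribution and in its first two moments, jointly for several $z$. The limit depends on $A$ only through the Sine$_1$ process.

Hence we may replace $A$ by the Lorentzian matrix $L$. Since $W^TW/(N\lambda^2)\to1$, we may also replace the columns of $W$ by a random orthogonal frame of length $\lambda\sqrt N$. By the invariance of $L$ we can align this frame with the first $M$ coordinate axes. After these replacements the determinant is $\det(E-z)\det(L-\Sigma)$ with
\begin{equation}
 \Sigma=\diag\Big(z+\frac{N\lambda^2}{E_1-z},\dots,z+\frac{N\lambda^2}{E_M-z},z,\dots,z\Big).
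\end{equation}
The diagonal matrix $Y=(\Sigma-i\Gamma)(\Sigma+i\Gamma)^{-1}$ is a strict contraction, and
\[
 L-\Sigma=2i\Gamma(1-U)^{-1}(U-Y)(1-Y)^{-1}.
\]
Taking the logarithmic derivative of the determinant and using $U^{-1}=\bar U$, we obtain
\begin{align}
 g_M(z)&=-\partial_z\log\Big[(z+i\Gamma)^{N-M}\prod_{j=1}^M\big((E_j-z)(z+i\Gamma)+N\lambda^2\big)\Big]-\ell'(z),\label{gell}\\
 \ell(z)&=-\sum_{m\ge1}\frac1m\tr(\bar UY)^m .
\end{align}
The law of $U$ is invariant under multiplication by a phase. Thus $\av{\ell(z)}=\av{\ell(z)\ell(z')}=0$, and
\begin{equation}\label{mean}
 \av{g_M(z)}\to i\pi\rho+\sum_{j=1}^M\frac1{E_j-z-i\kappa},\qquad
 \av{g_M(z)g_M(z')}-\av{g_M(z)}\av{g_M(z')}\to0,
\end{equation}
where $\kappa=\pi\rho\lambda^2$. Since $\ell$ is holomorphic, the variance in the replaced model is $\av{|\ell'|^2}=\frac14\nabla^2\av{|\ell|^2}$ with $\nabla^2=\partial_x^2+\partial_\eta^2$.

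\subsection{Expansion in zonal polynomials}\label{sec3.2}

Let $J_\nu$ be the zonal polynomial of a partition $\nu$ with at most $N$ parts, that is the Jack polynomial with parameter $2$ in the $J$-normalization. Let $j_\nu$ be the product of the hook lengths of the diagram $2\nu$. We quote the identities \cite{Stanley,Macdonald}
\begin{align}
 \tr X^m&=2m\sum_{|\nu|=m}\frac{\theta_\nu}{j_\nu}J_\nu(X),&
 \theta_\nu&=\prod_{(i,j)\in\nu,\ (i,j)\ne(1,1)}(2j-i-1),\label{jack1}\\
 \av{|J_\nu(U)|^2}&=j_\nu\mathcal N_\nu,&
 \mathcal N_\nu&=\prod_{(i,j)\in\nu}\frac{N+2j-i-1}{N+2j-i}.\label{jack2}
\end{align}
The polynomials on complex symmetric matrices split under $X\mapsto uXu^T$, $u\in{\rm U}(N)$, into inequivalent irreducible spaces labelled by $\nu$. Their reproducing kernels are multiples of $J_\nu(X\bar X')$ \cite{FK}. Hence the functions $J_\nu(\bar UY)$ of $U$ are orthogonal, and $\av{|J_\nu(\bar UY)|^2}$ is a multiple of $J_\nu(Y\bar Y)$. The constant follows from Eq.~\eqref{jack2} at $Y=1$. We arrive at
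\begin{equation}\label{sum}
 \av{|\ell|^2}=\sum_{\nu\ne\emptyset}w_\nu\,\frac{J_\nu(Y\bar Y)}{J_\nu(1)},\qquad w_\nu=\frac{4\theta_\nu^2\mathcal N_\nu}{j_\nu}.
\end{equation}
The coefficient $\theta_\nu$ vanishes if $\nu$ contains the box $(3,2)$. So only the one-row diagrams and the diagrams $\nu=(\nu_1,\nu_2,1^{k-2})$ with $2\le k\le N$ rows contribute.

\subsection{Asymptotics}\label{sec3.3}

We let $N\to\infty$ with $k/N\to t_0$ and $2\nu_i/N\to t_i$ for $i=1,2$, so that $|\nu|/N\to\tau$. The last $N-M$ entries of $Y\bar Y$ equal $1-4\pi\rho\eta/N+O(N^{-2})$. The first $M$ entries tend to $1-T_j$ with
\begin{equation}\label{T}
 T_j=\frac{4\kappa\eta}{(E_j-x)^2+(\eta+\kappa)^2}.
\end{equation}
For these sequences of diagrams, Theorem~1.1 of Okounkov and Olshanski \cite{OO} states that
\[
 \frac{J_\nu(x_1,\dots,x_M,1,\dots,1)}{J_\nu(1,\dots,1)}\to\prod_{j=1}^M\frac{1+t_0(x_j-1)}{\sqrt{(1-t_1(x_j-1))(1-t_2(x_j-1))}}
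\]
uniformly for $|x_j|=1$. The maximum principle extends this to $|x_j|\le1$. By homogeneity of $J_\nu$ we get
\begin{equation}\label{OOlim}
 \frac{J_\nu(Y\bar Y)}{J_\nu(1)}\to e^{-4\pi\rho\eta\tau}\prod_{j=1}^MF(T_j).
\end{equation}

In Appendix~\ref{appA} we show that the weights $w_\nu$ converge to $d\mu$, and we justify the passage from the sum to the integral. The sum \eqref{sum} diverges logarithmically in $N$, but only through a term which does not depend on $z$. Removing this term and applying $\nabla^2$ gives
\begin{equation}\label{varM}
 \Var g_M(z)\to\frac14\nabla^2\int d\mu\Big[e^{-4\pi\rho\eta\tau}\prod_{j=1}^MF(T_j)-e^{-4\tau}\Big]
\end{equation}
in the sense of distributions.

The case $M=0$, $\rho=1$ is a single GOE. It satisfies Eq.~\eqref{crit} with $v$ equal to
\begin{equation}\label{v0}
 v_0(\omega)=\int d\mu\,\big[e^{-4\omega\tau}-e^{-4\tau}\big].
\end{equation}
Hence the bracket in Eq.~\eqref{smooth} tends to $\delta(x-x')+\RG(x-x')$ for $v=v_0$. Equivalently, the image of $\tau^2d\mu$ under $\tau$ is $K_{\rm GOE}(\tau)d\tau$. Here $K_{\rm GOE}$ is the GOE form factor, which is $2\tau+O(\tau^2)$ for small $\tau$ and tends to $1$ for large $\tau$ \cite{Mehta}.

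\subsection{A ratio of characteristic polynomials}\label{sec3.4}

Let $h=(h_0,h_1,h_2)$ with $h_1,h_2>0$ and $0\le h_0\le\min(h_1,h_2)$. For the Sine$_1$ process $\{E_j\}$ of density $1/\pi$ we define
\begin{equation}\label{Zdef}
 Z(h)=\Big\langle\prod_j\frac{E_j^2+h_0^2}{\sqrt{(E_j^2+h_1^2)(E_j^2+h_2^2)}}\Big\rangle .
\end{equation}
All factors lie in $[0,1]$. By Eq.~\eqref{tail}, $Z$ is therefore also the large-$N$ limit of the same average over a GOE of density $1/\pi$. In Appendix~\ref{appC} we prove that
\begin{equation}\label{Z}
 Z(h)=\frac14\int_{h_1+h_2}^\infty dy\,e^{-y}\sum_{k=0}^2\frac{b_k(y)}{y^{2k}}\,(4h_1h_2)^{k-1/2}P_{k-1/2}(\zeta),
\end{equation}
where $P_{k-1/2}$ is the Legendre function of the first kind and
\begin{equation}\label{zeta}
 \zeta=1+\frac{(h_1-h_2)^2}{2h_1h_2}\Big(1-\frac{(h_1+h_2)^2}{y^2}\Big).
\end{equation}
With $f_0=\sinh(2h_0)/(2h_0)$ and $f_1=(\cosh2h_0-f_0)/h_0^2$, the coefficients are
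\begin{equation}\label{b}
\begin{aligned}
 b_0&=8h_0^2f_0+2h_0^2f_1\,(y-1+h_0^2/y),\\
 b_1&=2f_0\,(y^2+2y+2)+f_1\,\big(h_0^2(y+2)-y^2-y-1\big),\\
 b_2&=f_1\,(y^3/8+y^2+3y+3).
\end{aligned}
\end{equation}
The case $h_2=h_0$ is the average left open in Refs.~\cite{TP,FN}. For $h_1=h_2$ the square roots combine and $\zeta=1$. Then Eq.~\eqref{Z} reduces to
\begin{equation}\label{Zdiag}
 Z(h_0,h_1,h_1)=e^{-2h_1}\Big[\cosh2h_0+\frac{h_0^2+h_1^2}{h_1}f_0\Big]+\frac{(h_0^2-h_1^2)^2}{4h_1}f_1\int_{2h_1}^\infty dy\,\frac{e^{-y}}y .
\end{equation}

\section{Application to two coupled GOEs}\label{sec4}

We now return to the matrix \eqref{H} and abbreviate
\begin{equation}
 a=\pi\rho_1\eta,\qquad b=\pi\rho_2\eta,\qquad c=\pi^2\rho_1\rho_2\lambda^2,\qquad p=4\rho_1\rho_2 .
\end{equation}

\subsection{The variance of the resolvent}\label{sec4.1}

Diagonalizing $B$ does not change the law of $W$. Let $E_j$ be the eigenvalues of $B$, and delete the rows and columns of all levels with $|E_j|>\Lambda$. In Appendix~\ref{appB} we show that $\av{|g|^2}$ is bounded, and that the deletion changes the first two moments of $g$ by amounts which tend to zero as $\Lambda\to\infty$, uniformly in $n$.

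At fixed $\Lambda$ we are in the setting of subsection~\ref{sec3.1} with $\rho=\rho_1$ and $\kappa=\pi\rho_1\lambda^2$. The remaining levels converge in distribution, and their number $M$ has bounded moments. Moreover $g_M$ is Lipschitz in each $E_j$ with constant $\eta^{-2}$, and $\av{|g_M|^2}\le C(1+M)^2$. So we may average Eqs.~\eqref{mean} and \eqref{varM} over the Sine$_1$ process of density $\rho_2$ restricted to $[-\Lambda,\Lambda]$. Then we let $\Lambda\to\infty$, using Eq.~\eqref{tail} for the conditional mean and Eq.~\eqref{Fbound} under the integral.

The conditional mean becomes $i\pi\rho_1$ plus the trace of the resolvent of a single GOE at $z+i\kappa$. The case $M=0$ of Sec.~\ref{sec3} applies to this trace. It gives the first two limits in Eq.~\eqref{crit}, and it shows that the variance of the conditional mean is $\frac14\partial_\eta^2v_0(b+c)$.

For the conditional variance we shift the levels by $x$ and multiply them by $\pi\rho_2$. They then have density $1/\pi$, and $T_j=4bc/(E_j^2+(b+c)^2)$. Hence $\av{\prod_jF(T_j)}=Z(h)$ with
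\begin{equation}\label{hbc}
 h_0^2=(b+c)^2-4bc\,t_0,\qquad h_{1,2}^2=(b+c)^2+4bc\,t_{1,2}.
\end{equation}
Adding the two contributions we find
\begin{equation}\label{V}
 \Var g(z)\to\frac14\partial_\eta^2V(a,b,c),\qquad
 V(a,b,c)=v_0(b+c)+\int d\mu\,\big[e^{-4a\tau}Z(h)-e^{-4\tau}\big].
\end{equation}

\subsection{A symmetry between energy and coupling}\label{sec4.2}

The function $V$ is symmetric in $b$ and $c$ by inspection. We claim that it is symmetric in all three arguments.

Exchanging the roles of the two blocks leaves $c$ unchanged and shows that Eq.~\eqref{V} also holds with $V(b,a,c)$. Thus $V(a,b,c)-V(b,a,c)$ is an affine function of $\eta$. On the other hand $\av{\sum_jT_j}=4bc/(b+c)\le4c$, so Eq.~\eqref{Fbound} gives
\begin{equation}
 |V(a,b,c)-v_0(a)-v_0(b)|\le4c\int d\mu\,\tau\big(e^{-4a\tau}+e^{-4b\tau}\big).
\end{equation}
The right-hand side tends to zero as $\eta\to\infty$. The affine function therefore vanishes. Every positive triple $(a,b,c)$ arises from some $(\rho_1,\eta,\lambda)$, which proves the claim.

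We use the symmetry in the form $V(a,b,c)=V(c,a,b)$. Put $\omega=a+b=\pi\eta$, so that $4ab=p\,\omega^2$. The arguments \eqref{hbc} become $h=\omega\gamma$ with
\begin{equation}\label{gamma}
 \gamma=\big(\sqrt{1-p\,t_0},\ \sqrt{1+p\,t_1},\ \sqrt{1+p\,t_2}\big).
\end{equation}
Up to a constant, $V$ is thus equal to $v_0(\omega)+v_1(\omega)$, where
\begin{equation}\label{v1}
 v_1(\omega)=\int d\mu\,e^{-4c\tau}\big[Z(\omega\gamma)-1\big].
\end{equation}
The coupling now appears only in the exponential.

\subsection{The two-level correlation function}\label{sec4.3}

For $\RE\omega\ge0$, $\omega\neq0$, we define $Z(\omega\gamma)$ by Eq.~\eqref{Z}, with $(4h_1h_2)^{1/2}=2\omega\sqrt{\gamma_1\gamma_2}$ and with $y$ running along the horizontal ray from $h_1+h_2$ to the right. In Appendix~\ref{appD} we show that
\begin{equation}\label{ab}
 Z(\omega\gamma)=1+\alpha(\omega)+\beta(\omega)\log\omega .
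\end{equation}
The functions $\alpha$ and $\beta$ are entire, have real Taylor coefficients, and are bounded on each disc by $C\tau e^{C\sqrt\tau}$. Moreover $\beta$ is odd and $O(\omega^3)$.

It follows that the integral \eqref{v1} converges absolutely, that $v_1$ is holomorphic for $\RE\omega>0$, and that $v_1''$ is continuous up to the imaginary axis, including $\omega=0$. So Eq.~\eqref{crit} holds with $v=v_0+v_1$, and we can take the limit $\eta\downarrow0$ in Eq.~\eqref{smooth}. The part $v_0$ gives the diagonal term and $\RG$, and the part $v_1$ gives $\frac18\RE v_1''(-i\pi r/2)$. This proves our main result.

\medskip
\noindent\emph{For all $\lambda>0$ and all $\rho_1,\rho_2>0$ with $\rho_1+\rho_2=1$, the limit \eqref{Rdef} exists. The function $R$ is even and continuous, and for $r>0$ it is}
\begin{equation}\label{main}
 R(r)=\RG(r)-\frac1{2\pi^2}\frac{d^2}{dr^2}\RE\int d\mu\;e^{-4\pi^2\rho_1\rho_2\lambda^2\tau}\Big[Z\Big(-\frac{i\pi r}{2}\gamma\Big)-1\Big],
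\end{equation}
\emph{where $\mu$ and $\tau$ are given by Eq.~\eqref{mu}, $Z$ by Eqs.~\eqref{Z}--\eqref{b}, and $\gamma$ by Eq.~\eqref{gamma} with $p=4\rho_1\rho_2$.}

\subsection{Level repulsion and strong coupling}\label{sec4.4}

We also show in Appendix~\ref{appD} that $\alpha$ has no term of order $\omega^2$ and that
\begin{equation}\label{beta3}
 \beta(\omega)=-\frac{p\,\tau I}{3\pi}\,\omega^3+O(\omega^5),\qquad I=\int_{\mathbb R}dE\,\Big[1-F\Big(\frac{p}{1+E^2}\Big)\Big].
\end{equation}
At $\omega=-i\pi r/2$ we have $\RE\omega=0$ and $\RE(\omega\log\omega)=-\pi^2|r|/4$. Hence the level repulsion is linear at every coupling,
\begin{equation}\label{slope}
 R(r)=\Big[\frac{\pi^2}{6}+\frac{\pi\rho_1\rho_2}{4}\int d\mu\,\tau I\,e^{-4c\tau}\Big]\,|r|+O(r^2).
\end{equation}
As $I>0$, the slope decreases strictly to its GOE value when $\lambda$ grows.

For $\lambda\to0$ the integral is dominated by $t_1\to\infty$ at fixed $t_0$ and $t_2$. There $I\sim2\sqrt{2p\tau}$ and $K_{\rm GOE}\to1$, so the slope behaves as $\rho_1\rho_2\sqrt{\pi/2}/\lambda$. This provides a check of the constants. The same value follows from two-level perturbation theory \cite{FKPT}, in which levels of different blocks at distance $\Delta$ are pushed to the distance $(\Delta^2+4W_{ij}^2)^{1/2}$.

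For $\lambda\to\infty$ we expand $Z(\omega\gamma)$ to second order in $t$. For real $\omega$ it equals $\av{\prod_jF(T_j)}$ with $T_j=p\omega^2/(\omega^2+E_j^2)$. The averages of $\sum_jT_j$ and $\sum_jT_j^2$ are linear in $\omega$ and drop out of $v_1''$. The only other term of this order is
\[
 \frac{\tau^2}{2}\Big\langle\Big(\sum_jT_j\Big)^2\Big\rangle=\frac{\tau^2p^2\omega^2}{2}\Big[1+\frac18v_0''(\omega)\Big].
\]
By Appendix~\ref{appD} the expansion continues to complex $\omega$, with a remainder $O(\tau^3e^{C\sqrt\tau})$. Since $\int d\mu\,\tau^2e^{-4c\tau}=2/(4c)^2+O(c^{-3})$, we obtain for fixed $r>0$
\begin{equation}\label{strong}
 R(r)=\RG(r)+\frac1{8\pi^4\lambda^4}\frac{d^2}{dr^2}\big[r^2\RG(r)\big]+O(\lambda^{-6}).
\end{equation}
This correction has the form which Kravtsov and Mirlin \cite{KM} found for weakly disordered conductors.

\section{Conclusions}\label{sec5}

We computed the two-level correlation function of two coupled GOEs at the band centre for arbitrary coupling and arbitrary level densities, see Eq.~\eqref{main}. It determines the number variance and the spectral rigidity, so these statistics can be compared with data without a weak-coupling approximation. Its expansions give the slope \eqref{slope} and the correction \eqref{strong}. Along the way we evaluated the GOE average \eqref{Zdef} with half-integer powers of characteristic polynomials, see Eq.~\eqref{Z}.

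The method works because the first block sees each level of the second one only through a transmission coefficient. With three or more mutually coupled blocks this is no longer so, and that case remains open. We have also not treated higher correlation functions or non-Gaussian entries.

\appendix

\section{The limit of the zonal expansion}\label{appA}

For $\nu=(\nu_1,\nu_2,1^{k-2})$ we have $|\theta_\nu|=(2\nu_1-2)!!\,(2\nu_2-3)!!\,(k-1)!$, with $(-1)!!=1$. Multiplying out the hook lengths gives
\begin{align*}
 j_\nu={}&(2\nu_1+k-2)(2\nu_1+k-1)(2\nu_2+k-3)(2\nu_2+k-2)\\
 &\times\frac{(2\nu_1-1)!\,(2\nu_2-2)!\,(k-2)!\,(k-1)!}{2\nu_1-2\nu_2+1}.
\end{align*}
Therefore
\begin{align}
 w_\nu={}&\frac{4(k-1)(2\nu_1-2\nu_2+1)\,\mathcal N_\nu}{(2\nu_1+k-2)(2\nu_1+k-1)(2\nu_2+k-3)(2\nu_2+k-2)}\nonumber\\
 &\times\frac{(2\nu_1-2)!!\,(2\nu_2-3)!!}{(2\nu_1-1)!!\,(2\nu_2-2)!!},\\
 \mathcal N_\nu={}&\frac{N-k+1}{N+1}\prod_{j=1}^{\nu_1-1}\frac{N+2j}{N+2j+1}\prod_{j=1}^{\nu_2-1}\frac{N+2j-1}{N+2j}.
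\end{align}
We assign to $\nu$ the cell of all $t$ with $k=\lceil Nt_0\rceil$ and $\nu_i=\lceil Nt_i/2\rceil$. It has the volume $4/N^3$. By Wallis' formula the ratio of double factorials is asymptotic to $1/(2\sqrt{\nu_1\nu_2})$, and $\mathcal N_\nu\to(1-t_0)/\sqrt{(1+t_1)(1+t_2)}$. Hence $N^3w_\nu/4$ converges pointwise to the density of $\mu$. In addition
\[
 w_\nu\le\frac{C}{\sqrt{\nu_1\nu_2}\,(\nu_1+k)(\nu_2+k)},
\]
so $N^3w_\nu$ is bounded on its cell by a multiple of the function \eqref{major}. On the cell, $\tau$ is comparable to $|\nu|/N$.

The polynomial $J_\nu$ is symmetric and homogeneous and has non-negative coefficients \cite{Macdonald}. Thus the ratio $\varphi_\nu=J_\nu(Y\bar Y)/J_\nu(1)$ obeys
\[
 0\le1-\varphi_\nu\le\frac{|\nu|}{N}\tr(1-Y\bar Y)\le\frac{C|\nu|}{N},\qquad
 \varphi_\nu\le\|Y\|^{2|\nu|}\le e^{-\varepsilon|\nu|/N}
\]
for some $\varepsilon\in(0,4)$. We subtract the constant $\sum_\nu w_\nu e^{-4|\nu|/N}$ from Eq.~\eqref{sum}. The new summand $\varphi_\nu-e^{-4|\nu|/N}$ is bounded by $C\min(|\nu|/N,e^{-\varepsilon|\nu|/N})$.

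The one-row diagrams $\nu=(m)$ have $w_\nu\le4(2m-2)!!^2/(2m)!=O(m^{-3/2})$ and contribute $O(N^{-1/2})$. For the other diagrams dominated convergence applies, together with Eq.~\eqref{OOlim}. So the subtracted sum converges to the integral in Eq.~\eqref{varM}, pointwise and boundedly in $z$. Its Laplacian then converges as a distribution.

\section{Removal of the distant levels}\label{appB}

We condition on $B=\diag(E_j)$ and allow the entries of the $j$th column of $W$ to have any variance $\lambda_j^2\le\lambda^2$. Averages and $L^q$ norms $\|\cdot\|_q$ are conditional on $B$ until the last step. The constants do not depend on the $E_j$ or the $\lambda_j$. Let $G=(H-z)^{-1}$, let $P$ project onto the first block, and put $m=\tr PG$.

We first bound the moments of $m$ with a loop equation, as is done for $\beta$-ensembles in Ref.~\cite{BMP}. Let $S$ be the diagonal matrix with the entries $s=n_1/(\pi\rho_1)^2$ on the first block and $\lambda_j^2$ on the second. We multiply $n_1+zm=\tr PHG$ by $\Phi=m^{q-2}\bar m^q$, with an integer $q\ge2$, and integrate by parts. This gives
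\begin{align*}
 \av{(n_1+zm)\Phi}={}&-\av{(m\tr SG+\tr PGSG)\Phi}\\
 &-2\av{\tr(PGPGSG)\,\partial_m\Phi+\tr(P\bar GP\bar GSG)\,\partial_{\bar m}\Phi}.
\end{align*}
We have $\tr SG=sm+O(n_2)=s(m+O(1))$. Since $\|G\|\le1/\eta$ and $\|PG\|_{\rm HS}^2=\IM m/\eta$, the other three traces are $O(s|m|)$. Dividing by $s$ yields $\av{|m|^{2q}}\le C\av{|m|^{2q-1}+|m|^{2q-2}}$. Thus all moments of $m$ are bounded.

The diagonal entry of $G$ at the level $E_j$ is $G_{jj}=(E_j-z-k_j)^{-1}$. Here $k_j$ is the quadratic form of the $j$th column of $W$ with the resolvent of the matrix without this level. That column is independent of that resolvent, and the bound on $m$ applies to the smaller matrix. Hence all moments of $k_j$ are bounded, and
\[
 G_{jj}-\frac1{E_j-z}=\frac{k_j(1+k_jG_{jj})}{(E_j-z)^2}
\]
has norm at most $C/(1+E_j^2)$ in every $L^q$. Let $Q$ project onto the levels with $|E_j|>\Lambda\ge1$, and let $g_B=\tr(B-i)^{-1}$. Summing over $j$ gives
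\begin{equation}\label{apriori}
 \|\tr QG\|_q\le C\sigma_\Lambda,\qquad\|g\|_q\le C(1+|g_B|).
\end{equation}

Now we switch off the couplings to the distant levels by lowering their common variance from $\lambda^2$ to $0$. The derivative of an average $\av\Phi$ with respect to this variance is $\frac12\sum\av{\partial^2\Phi/\partial W_{ij}^2}$, where the sum runs over $i$ in the first block and the distant $j$. We have
\[
 \frac{\partial g}{\partial W_{ij}}=-2(G^2)_{ij},\qquad
 \frac{\partial^2g}{\partial W_{ij}^2}=2(G^2)_{ii}G_{jj}+2G_{ii}(G^2)_{jj}+4G_{ij}(G^2)_{ij}.
\]
Using $|(G^2)_{kk}|\le\sum_l|G_{kl}|^2=\IM G_{kk}/\eta$ we obtain
\[
 \sum\Big|\frac{\partial g}{\partial W_{ij}}\Big|^2+\Big|\sum\frac{\partial^2g}{\partial W_{ij}^2}\Big|\le C(1+|m|)\,|\tr QG| .
\]
By Eq.~\eqref{apriori}, the averages of $g(z)$, $g(z)g(z')$ and $g(z)\overline{g(z')}$ change by at most $C(1+|g_B|)\sigma_\Lambda$ in this process. Once they are decoupled, the distant levels only add $\sum_{|E_j|>\Lambda}(E_j-z)^{-1}=O(\sigma_\Lambda)$ to $g$. The total error of the deletion is therefore at most $C(1+|g_B|+\sigma_\Lambda)\sigma_\Lambda$.

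Finally we average over $B$. Since $g_B$ is bounded in mean square, the Cauchy--Schwarz inequality and Eq.~\eqref{tail} prove both claims of subsection~\ref{sec4.1}.

\section{Derivation of Eq.~(\ref{Z})}\label{appC}

As in Ref.~\cite{FN}, we write the square roots as Gaussian integrals and reduce what remains to an average of two determinants. In this appendix $H$ is a GOE matrix of size $N$ with variances $(1+\delta_{ij})N$. Factors independent of $h$ are dropped and fixed at the end.

\subsection{The square roots}

We use $\det(H^2+h_i^2)^{-1/2}\propto\int d\phi_i\exp[-\phi_i^T(H^2+h_i^2)\phi_i/4]$ with $\phi_1,\phi_2\in\mathbb R^N$. Let $Q$ be the Gram matrix of these two vectors, with eigenvalues $q_1$ and $q_2$, and put $q_i=0$ for $i\ge3$. The induced measure is $\det Q^{(N-3)/2}dQ$. In the eigenbasis of $\phi_1\phi_1^T+\phi_2\phi_2^T$, the factor $\exp[-\sum_i\phi_i^TH^2\phi_i/4]$ changes the variances of $H$ to $(1+\delta_{ij})s_{ij}$ with
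\[
 s_{ij}=\Big(\frac1N+\frac{q_i+q_j}{2}\Big)^{-1}.
\]
It also produces the normalization $\prod_{i\le j}(s_{ij}/N)^{1/2}$. So the finite-$N$ average is proportional to
\begin{equation}\label{Qint}
 \int_{Q>0}dQ\,\frac{e^{-(h_1^2Q_{11}+h_2^2Q_{22})/4}}{\sqrt{q_1+q_2+2/N}}
 \prod_{i=1}^2\frac{\big(1+2/(Nq_i)\big)^{-(N-2)/2}}{\sqrt{q_i(q_i+1/N)}}\;\av{\det(H^2+h_0^2)}_s,
\end{equation}
where $\av{\cdot}_s$ refers to the new variances.

\subsection{The two determinants}

For $X=(X_0,\mathbf X)\in\mathbb C\times\mathbb C^5$ put $d(X)=X_0^2-\mathbf X^2$. The duality for two characteristic polynomials \cite{BH,Shch} reads
\begin{equation}\label{dual}
 \av{\det(H+x)\det(H+x')}_s=\exp\Big(-\frac14\sum_{i,j}s_{ij}\nabla_i\cdot\nabla_j\Big)\prod_id(X^{(i)}),
\end{equation}
where $\nabla_i$ is the Euclidean gradient in $X^{(i)}$. The right-hand side is evaluated with all $X^{(i)}$ equal to $X=\frac12(x+x',x-x',0,0,0,0)$.

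To verify this, write the determinants as integrals over Grassmann variables $\chi_1,\chi_2,\bar\chi_1,\bar\chi_2$ at each site. Let $\xi$ be the vector with the six components
\begin{gather*}
 \bar\chi_1\chi_1+\bar\chi_2\chi_2,\qquad \bar\chi_1\chi_1-\bar\chi_2\chi_2,\qquad
 \bar\chi_1\chi_2+\bar\chi_2\chi_1,\qquad i(\bar\chi_1\chi_2-\bar\chi_2\chi_1),\\
 \bar\chi_1\bar\chi_2+\chi_1\chi_2,\qquad i(\bar\chi_1\bar\chi_2-\chi_1\chi_2).
\end{gather*}
The average over $H$ gives $\exp(-\frac14\sum s_{ij}\,\xi^{(i)}\cdot\xi^{(j)})$, and the Grassmann integral of $e^{X\cdot\xi}$ is $d(X)$.

The sites $i\ge3$ are equivalent and enter only through the polynomial $D(X)=\exp(-N\nabla^2/4)\,d(X)^{N-2}$, where $\nabla^2$ is now the Laplacian in $X$. Applying the exponential to $e^{\vartheta d/N}$ gives a generating function, cf.\ Ref.~\cite{Koesters}. It shows that the coefficient of $X_0^{2k}(\mathbf X^2)^l$ in $D$ is proportional to
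\[
 \frac{(-1)^l}{k!\,l!\,N^{k+l}}\,[\vartheta^{N-2-k-l}]\,(1+\vartheta)^{-1/2-k}(1-\vartheta)^{-5/2-l},
\]
where the bracket extracts a Taylor coefficient. At most four derivatives act on $D$, and we need them at $X_0=0$, so only $k\le2$ matters.

For such $k$ the series $(1+\vartheta)^{-1/2-k}(1-\vartheta)^{-5/2}=(1+\vartheta)^{2-k}(1-\vartheta^2)^{-5/2}$ is majorized by $C(1-\vartheta)^{-5/2}$. The extracted coefficient is therefore at most $CN^{l+3/2}/\Gamma(l+5/2)$. For $k=0$ it is asymptotic to this expression with $C=2^{-1/2}$, by Darboux's method. Hence $D(X)/D(0)$ converges at $X_0=0$, with four derivatives, to
\[
 \sum_{l\ge0}\frac{\Gamma(5/2)(-\mathbf X^2)^l}{l!\,\Gamma(l+5/2)}=\int_{S^4}d\mathbf n\;e^{2i\mathbf X\cdot\mathbf n},
\]
where $d\mathbf n$ is the normalized measure on the sphere.

Put $u_i=1/q_i$. In the limit $s_{ii}=u_i$ and $s_{i3}=2u_i$ for $i=1,2$, and $s_{12}=2u_1u_2/(u_1+u_2)$. We take $x=-ih_0$ and $x'=ih_0$, and write $\xi=n_1$ for the first component of $\mathbf n$. It has the density $\frac34(1-\xi^2)$. The terms $s_{i3}$ in Eq.~\eqref{dual} shift $\mathbf X^{(i)}$ to $-i\mathbf m_i$, where $\mathbf m_i=(h_0,0,0,0,0)+2u_i\mathbf n$. The remaining derivatives act on two quadratic polynomials. We find
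\begin{align*}
 \frac{\av{\det(H^2+h_0^2)}_s}{D(0)}&\to\frac34\int_{-1}^1d\xi\,(1-\xi^2)e^{2h_0\xi}\,\Psi,\\
 \Psi&=(\mathbf m_1^2+2u_1)(\mathbf m_2^2+2u_2)+2s_{12}\,\mathbf m_1\cdot\mathbf m_2+3s_{12}^2 .
\end{align*}
The left-hand side is bounded by a fixed polynomial in $u_1$ and $u_2$. The factor $(1+2u_i/N)^{-(N-2)/2}$ tends to $e^{-u_i}$, and it is bounded by any fixed negative power of $1+u_i$ once $N$ is large. So dominated convergence applies in Eq.~\eqref{Qint}.

\subsection{The remaining integrals}

We parametrize
\[
 Q^{-1}=\frac u2\begin{pmatrix}1+w_1&w_2\\ w_2&1-w_1\end{pmatrix},\qquad \delta=1-w_1^2-w_2^2,
\]
with $u>0$ and $w$ in the unit disc. Then $u_1+u_2=u$ and $4u_1u_2=u^2\delta$. With
\begin{equation}\label{ydef}
 y^2=\frac2\delta\big[h_1^2+h_2^2-(h_1^2-h_2^2)w_1\big]
\end{equation}
the limit of Eq.~\eqref{Qint} becomes
\begin{equation}\label{Zint}
 Z\propto\int\frac{d^2w}{\delta^{3/2}}\int_0^\infty\frac{du}{u^{3/2}}\,e^{-u-y^2/4u}\int_{-1}^1d\xi\,(1-\xi^2)e^{2h_0\xi}\,\Psi ,
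\end{equation}
where
\begin{align*}
 \Psi={}&h_0^4+2h_0^2(2h_0\xi+1)u+4h_0^2u^2+\delta^2\big[\tfrac34u^2+u^3+u^4\big]\\
 &+\delta\big[h_0^2u+(4h_0^2\xi^2+6h_0\xi+1-2h_0^2)u^2+2(2h_0\xi+1)u^3\big].
\end{align*}
The $u$-integral maps $1,u,u^2,u^3,u^4$ to $\sqrt\pi e^{-y}$ times
\[
 \frac2y,\qquad1,\qquad\frac{1+y}2,\qquad\frac{3+3y+y^2}4,\qquad\frac{15+15y+6y^2+y^3}8 .
\]
The $\xi$-integral maps $1$, $2h_0\xi$ and $(2h_0\xi)^2$ to $f_1$, $4f_0-3f_1$ and $(4h_0^2+12)f_1-16f_0$. Together they turn $\Psi$ into $\sqrt\pi e^{-y}\sum_kb_k(y)\delta^k$ with the coefficients \eqref{b}.

By Eq.~\eqref{ydef} the level sets of $y$ in the disc are the circles with
\[
 \text{centre }\Big(\frac{h_1^2-h_2^2}{y^2},0\Big),\qquad
 \text{squared radius }\Big(1-\frac{(h_1+h_2)^2}{y^2}\Big)\Big(1-\frac{(h_1-h_2)^2}{y^2}\Big),
\]
where $y\ge h_1+h_2$. Let $\varphi$ be the angle on such a circle. Then $d^2w=(\delta/y)\,dy\,d\varphi$ and $\delta y^2=4h_1h_2(\zeta\pm\sqrt{\zeta^2-1}\cos\varphi)$, where the sign is that of $h_2-h_1$. Laplace's integral
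\[
 P_\nu(\zeta)=\frac1{2\pi}\int_0^{2\pi}d\varphi\,\big(\zeta+\sqrt{\zeta^2-1}\cos\varphi\big)^\nu
\]
now gives Eq.~\eqref{Z} up to a constant factor. For $h_1=h_2$ the right-hand side of Eq.~\eqref{Z} integrates to that of Eq.~\eqref{Zdiag}, which equals $1$ at $h_0=h_1$. So does the average \eqref{Zdef}, and the factor is $1$.

\section{Continuation to real energies}\label{appD}

Put $\Omega=(\gamma_1+\gamma_2)\omega$ and $\varepsilon=(\gamma_1-\gamma_2)^2/(2\gamma_1\gamma_2)$. Then $\zeta=1+\varepsilon(1-X)$ with $X=\Omega^2/y^2$, and $|X|\le1$ on the integration ray. On the larger disc $|X|\le1+1/(1+\varepsilon)$ we have $\RE\zeta>0$. There the three Legendre functions are holomorphic in $X$ and $O((1+\varepsilon)^{3/2})$. By Cauchy's estimate their Taylor coefficients have an absolute sum $O((1+\varepsilon)^{5/2})$, so we may integrate Eq.~\eqref{Z} term by term.

The power $y^i$ in $b_k$ and the power $X^j$ produce a multiple of $\Omega^i\mathrm E_{2k+2j-i}(\Omega)$, where $\mathrm E_l$ is the exponential integral. For $l\ge1$ it has the expansion \cite[Eq.~8.19.8]{DLMF}
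\[
 \mathrm E_l(\Omega)=\frac{(-\Omega)^{l-1}}{(l-1)!}\big(\psi(l)-\log\Omega\big)-\sum_{m\ge0,\ m\ne l-1}\frac{(-\Omega)^m}{(m-l+1)\,m!},
\]
with $\psi$ the digamma function. The coefficient of the logarithm and the rest are both $O(e^{2|\Omega|})$, uniformly in $l$. The functions $\mathrm E_0$ and $\mathrm E_{-1}$ have poles of order one and two, but they occur with the factors $\omega^2$ and $\omega^3$. The power $i=-1$ occurs with the factor $h_0^4$. Since $0\le\gamma_0\le1\le\gamma_{1,2}\le1+\sqrt{2\tau}$, we obtain Eq.~\eqref{ab} with entire $\alpha$ and $\beta$ which are $O(e^{C\sqrt\tau})$ on each disc.

The same series shows that $\alpha$ and $\beta$ are holomorphic in $t$ near $t=0$. They vanish at $t=0$, where $Z=1$. This supplies the factor $\tau$ in their bound, and the remainder estimate used for Eq.~\eqref{strong}.

The logarithm in $\Omega^i\mathrm E_{2k+2j-i}(\Omega)$ comes with the power $\Omega^{2k+2j-1}$, and the $b_k$ are even in $h_0$. So $\beta$ is odd. A linear term in $\beta$ could only come from $k=1$ and $j=0$, because $b_0$ contains the factor $h_0^2$. But the logarithms of $\mathrm E_2(\Omega)$ and $\Omega\,\mathrm E_1(\Omega)$ cancel, and the coefficients of $y^0$ and $y^1$ in $b_1$ differ only by $h_0^2f_1$. Hence $\beta=O(\omega^3)$.

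We identify the lowest coefficients from Eq.~\eqref{Zdef} by letting $\omega\downarrow0$ along the real axis. The function $\phi(E)=1-F(p/(1+E^2))$ takes values in $[0,1]$, has the integral $I$, and behaves as $p\tau/E^2$ at infinity. We have $Z(\omega\gamma)=\langle\prod_j(1-\phi(E_j/\omega))\rangle$. The Bonferroni inequalities and the boundedness of the three-point function give
\[
 Z(\omega\gamma)=1-\frac{\omega I}{\pi}+\frac{\omega^2}{2\pi^2}\int_{\mathbb R}dE\,\RG\Big(\frac{\omega E}{\pi}\Big)(\phi*\phi)(E)+O(\omega^3).
\]
The convolution behaves as $2p\tau I/E^2$ at infinity. By Eq.~\eqref{RGOE} the third term is therefore asymptotic to $p\tau I\,\omega^3\log(1/\omega)/(3\pi)$. Thus $\alpha$ has no quadratic term, and Eq.~\eqref{beta3} follows.

\end{document}
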